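\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Gc}{\Gamma_{\mathrm c}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ev}{\mathsf{e}}
\newcommand{\cst}{\mathsf{c}}
\newcommand{\quo}{\mathsf{q}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\rf}{\mathrm{rf}}
\newcommand{\ff}{\mathrm{ff}}
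\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\step}{\vskip 3mm}

\title{Support preserving homotopies for elliptic complexes:\\
a symbol criterion and sharp boundary decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which complexes of b-differential operators on a compact manifold with boundary have a chain homotopy that preserves support near the boundary and gains the full number of derivatives. The symbol complex must be exact at the nonzero real covectors and, on the collar, at the complex covectors whose imaginary part is normal. Under this condition we construct a b-pseudodifferential homotopy. In each degree it is bounded on an explicit range of weighted Sobolev spaces, and no support preserving solution operator is bounded for any other weight. This extends a theorem of N\"utzi for the de Rham complex and sharpens it in that case: on $k$-forms the restriction on the weight can be removed if and only if the $(k-1)$st Betti number of the boundary vanishes. On $\R^n$ this gives all weights for $2\le k\le n-1$. We also obtain a support preserving right inverse, with sharp weights, of the linearized constraint operator of general relativity about asymptotically flat data.
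\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a smooth connected compact manifold of dimension $n$ with nonempty boundary, and let $Y_i$ be the boundary components. We consider a complex of b-differential operators between real or complex vector bundles,
\begin{equation}\label{eq:complex}
C^\infty(M;E^{-1})\xrightarrow{D}C^\infty(M;E^0)\xrightarrow{D}\cdots\xrightarrow{D}C^\infty(M;E^N)\to0 .
\end{equation}
Thus $D^2=0$, and $D$ is built from smooth coefficients and vector fields tangent to $\p M$. We look for a chain homotopy, meaning a map $G$ of degree $-1$ with
\begin{equation}\label{eq:homotopy}
1-\Pi=DG+GD\qquad\text{in degrees }k\ge0,
\end{equation}
where $\Pi$ is a projection of finite rank. Nothing is required in degree $-1$. The model case is the de Rham complex $\Omega(M,\p M)$ of forms with vanishing pullback to $\p M$, for which $E^{-1}=0$. If instead $N=0$, then $D$ is a single underdetermined operator and $G$ is a right inverse up to finitely many conditions.

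For $\Omega(M,\p M)$, N\"utzi \cite[Theorem 1]{N1} constructed a homotopy that does not spread support towards the boundary and is b-pseudodifferential of order $-1$. Its Schwartz kernel vanishes near the left face and is smooth at the right face. This gives estimates in the spaces $\rho^\delta H^s_b$ for $\delta>-\frac12$, where $\rho$ defines the boundary. We ask for which complexes such a homotopy exists, and for which weights it can be bounded. Informally, the answers are:
\begin{enumerate}[label=(\roman*)]
\item Existence depends only on the principal symbol. Besides ellipticity, one needs exactness at the complex covectors $\xi+i\lambda\,d\rho/\rho$ on the collar.
\item The homotopy can be chosen so that its only long range part is the solution operator of a finite system of ordinary differential equations in $\rho$.
\item In each degree, the exponents of this system determine the admissible weights exactly. If the system is empty, every weight is admissible.
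\end{enumerate}

Solution operators with support control go back to Bogovskii's inverse of the divergence \cite{Bog}. On bounded Euclidean domains it was extended to the de Rham complex in \cite{CM} and to twisted and BGG complexes in \cite{CH}. Isett, Mao, Oh and Tao \cite{IMOT} treat a single underdetermined operator with variable coefficients. They obtain right inverses supported along prescribed curves if the symbol is surjective at all nonzero complex covectors. They also announce companion papers on rough coefficients and on asymptotically flat initial data, which we have not seen. For other underdetermined problems, see Delay \cite{Delay} on compactly supported solutions and Hintz \cite{Hintz} on solutions with sharp asymptotics. The closest result to ours is that of \cite{N1}, which is applied to the constraint equations in \cite{N2}. Its proof averages fiber integrals, and so relies on the structure of differential forms. Our proof uses only the symbol and the indicial family.

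\step
We now fix the setting. Let $\rho$ be a boundary defining function. Let $\eps_0>0$ be such that $U=\{\rho\le\eps_0\}$ is a disjoint union of collars $U_i\simeq[0,\eps_0]\times Y_i$ with first coordinate $\rho$, and put $U_i(\eps)=U_i\cap\{\rho\le\eps\}$. Let $\Gc^k$ be the smooth sections of $E^k$ with compact support in the interior of $M$. A linear map $A$ is \emph{support preserving} if
\[
f|_{U_i(\eps)}=0\quad\Rightarrow\quad (Af)|_{U_i(\eps)}=0
\qquad\text{for all $i$ and all }0<\eps\le\eps_0 .
\]

We allow mixed orders in the sense of Douglis and Nirenberg. Each $E^k$ is a direct sum of subbundles $E^k_w$, labeled by a \emph{height} $w\in\{0,\dots,m\}$, where $m\ge1$. An operator has \emph{graded order} $\mu$ if its component from height $w$ to height $w'$ has order at most $\mu+w'-w$. We assume that $D$ has graded order zero. For the de Rham complex, $k$-forms have height $k$, so a homotopy of graded order zero has order $-1$. The norms are
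\[
\|f\|_{s,\delta}=\textstyle\sum_w\|\rho^{-\delta}f_w\|_{H_b^{s-w}(M)} ,
\]
where, as in \cite{N1}, the b-Sobolev spaces $H^s_b(M)$ are based on a smooth positive measure on $M$. The operator $D$ is bounded in each of these norms.

Let $\sigma_p(\xi)$ be the principal b-symbol of $D$ in the graded sense. It is polynomial in $\xi\in{}^bT_p^*M$, so it is defined for complex $\xi$, and $\sigma_p(\xi)^2=0$. Throughout, \emph{exact} means exact in all degrees $k\ge0$. Our conditions are:
\begin{enumerate}
\item[(E)] $\sigma_p(\xi)$ is exact for all $p\in M$ and all real $\xi\ne0$.
\item[(C)] $\sigma_p(\xi+i\lambda\,d\rho/\rho)$ is exact for all $p\in U$, all real $\xi$ and all real $\lambda\neq0$.
\end{enumerate}

The indicial family $\hat D(z)=(\rho^{-z}D\rho^z)|_{Y_i}$ is polynomial in $z$. It is therefore a differential on the space $C^\infty(Y_i;E)[z]$ of polynomials in $z$. For $k\ge0$ set
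\begin{align*}
\HH_i^k&=H^k\big(C^\infty(Y_i;E)[z],\hat D(z)\big),\\
\Sigma_i^k&=\{\text{complex eigenvalues of multiplication by $z$ on }\HH_i^k\}.
\end{align*}

\begin{theorem}\label{thm:main}
Suppose that \textup{(E)} and \textup{(C)} hold. Then the spaces $\HH^k_i$ are finite-dimensional, and there are linear maps $G=G^k:\Gc^k\to\Gc^{k-1}$, $k\ge0$, as follows.
\begin{enumerate}[label=\textup{(a\arabic*)}]
\item\label{a1} Algebraic control: The map $\Pi$ defined by \eqref{eq:homotopy} has finite rank, and $\Pi^2=\Pi$, $D\Pi=0$, $\Pi D=0$. On $\Gc^{-1}$ the last identity is asserted for sections that vanish on $U$.
\item\label{a2} Support control: $G$ is support preserving, and $(\Pi f)|_U=0$ for all $f$.
\item\label{a3} Analytic control: In degree $k$ one has $G\in\Psi^0_{\Sigma^k}$ and $\Pi\in\Psi^{-\infty}_{\Sigma^k}$, see Definition~\ref{def:psi}. That is, they are b-pseudodifferential, and their kernels vanish near the left face and have exponents $-\Sigma^k_i$ at the right face $\rf_i$. Near $\rf_i$ the kernel of $G^k$ is a sum of at most $\dim\HH^k_i$ products $\mu(p)\otimes\nu(p')$.
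\end{enumerate}
Conversely, suppose that some linear maps $G:\Gc^k\to\Gc^{k-1}$, $k\ge0$, satisfy \ref{a1}, \ref{a2} and $\|Gf\|_{s,\delta}\le C\|f\|_{s,\delta}$ for one pair $(s,\delta)$. Then \textup{(E)} and \textup{(C)} hold.
\end{theorem}

The proof is in Sections \ref{sec:construction} and \ref{sec:necessity}. The proviso on $\Gc^{-1}$ is needed in general but not for small $\eps_0$, see Remark \ref{rem:proviso}. Even for $N=0$, our hypotheses are weaker than the symbol condition of \cite{IMOT}. They ask only for ellipticity outside $U$. On a collar over $Y$ with $\dim Y\ge2$ they hold for $(v_1,v_2)\mapsto(\rho\p_\rho)^2v_1+\Delta_Yv_2$, whose symbol has nonzero complex zeros.

The homotopy of Theorem \ref{thm:main} has the best possible range of weights in all degrees at once. With the convention $\max\emptyset=-\infty$, put
\[
\delta_k=\tfrac12+\max\big\{\Re z\;\big|\; z\in\textstyle\bigcup_i\Sigma_i^k\big\}.
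\]

\begin{theorem}\label{thm:weights}
Assume \textup{(E)} and \textup{(C)}, and let $k\ge0$. The map $G$ of Theorem \ref{thm:main} satisfies
\[
\|Gf\|_{s,\delta}\le C_{s,\delta}\|f\|_{s,\delta}\qquad(f\in\Gc^k)
\]
for all $s\in\R$ and $\delta>\delta_k$. Conversely, let $A:\Gc^k\to\Gc^{k-1}$ be any support preserving linear map with $DADv=Dv$ on $U$ for all $v\in\Gc^{k-1}$. If $\|Af\|_{s',\delta}\le C\|f\|_{s,\delta}$ for some $s,s'\in\R$, then $\delta>\delta_k$.
\end{theorem}

So the range cannot be enlarged even at the cost of losing derivatives. The proof is in Section \ref{sec:sharp}.

\step
{\bf The de Rham complex.}
Here $\HH^k_i\simeq H^{k-1}(Y_i)$, and we obtain the following sharpening of \cite[Theorem 1]{N1}.

\begin{corollary}\label{cor:dR}
There is a homotopy $G$ on $\Omega(M,\p M)$ that satisfies \ref{a1} and \ref{a2}, with $G\in\Psi_b^{-1,(0,\emptyset,0)}$ and $\Pi\in\Psi^{-\infty,(\emptyset,0)}$ in the notation of \cite{N1}. On $k$-forms its kernel has rank at most $\dim H^{k-1}(Y_i)$ near $\rf_i$. The estimate
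\[
\|G\omega\|_{\rho^\delta H_b^{s+1}(M)}\le C\|\omega\|_{\rho^\delta H^s_b(M)}\qquad(\omega\in\Gc^k)
\]
holds for all $s,\delta\in\R$ if $H^{k-1}(\p M)=0$. Otherwise it holds for all $s$ and $\delta>-\frac12$, and no homotopy with \ref{a1} and \ref{a2} satisfies it for any $\delta\le-\frac12$.
\end{corollary}

On $\R^n$ let $H_b^s(\R^n)$ be defined by the vector fields $\langle x\rangle\p_{x^j}$ and Lebesgue measure. For forms we take components in the basis $dx^I$.

\begin{corollary}\label{cor:Rn}
Let $n\ge2$ and $R_0>0$. The compactly supported de Rham complex of $\R^n$ has a homotopy $G$ that preserves support in each ball $\{|x|\le r\}$, $r\ge R_0$, and satisfies on $k$-forms, for all $s\in\R$,
\[
\|\langle x\rangle^{\gamma-1}G\omega\|_{H_b^{s+1}(\R^n)}\le C\|\langle x\rangle^{\gamma}\omega\|_{H_b^s(\R^n)}
\quad\text{for}\quad
\begin{cases}\text{all }\gamma\in\R,&2\le k\le n-1,\\ \gamma>k-\frac n2,&k=1,n.\end{cases}
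\]
For $k=1,n$ no homotopy with this support property has a larger range.
\end{corollary}

The range in \cite{N1} is $\gamma>k-\frac n2$ for every $k$. Both corollaries are proved in Section \ref{sec:examples}, which also treats constant coefficient complexes on $\R^n$. Appendix \ref{ap:constraints} treats the linearized constraint equations.

\step
{\bf Proof strategy.}
We build two operators and combine them. The first is an exact homotopy near the boundary that has the right weights but may lose derivatives. Condition (C) makes a tangential complex on the level sets of $\rho$ elliptic. Hodge theory on these level sets then leaves only a finite system of ordinary differential equations (Sections \ref{sec:tangential} and \ref{sec:rough}). The second is a support preserving parametrix of the right order, whose symbol is holomorphic in a half plane in the normal frequency (Sections \ref{sec:symbol} and \ref{sec:parametrix}). We apply the first operator only to the smoothing remainder of the second, so the loss of derivatives does no harm. The converse statements follow by rescaling to a dilation invariant model.

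Several of these ideas are classical. Symbols holomorphic in a half plane are the basis of the Volterra calculus \cite{Piriou}. Condition (C) is a hyperbolicity condition of the kind studied for analytic systems in \cite{KS}. The tangential complex is a concrete form of the direct image of a $\mathcal D$-module, compare the finiteness theorems in \cite{SS}. Homologies of indicial families of complexes appear in \cite{KM}. As in \cite{N1}, we patch the boundary and the interior by composing homotopies.

\section{Preliminaries}

\subsection{Homotopies}\label{sec:algebra}

All complexes live in degrees $-1,\dots,N$. Homotopies and chain maps are defined, and identities between them are asserted, in degrees $k\ge0$. For $G$ of degree $-1$ we write $[D,G]=DG+GD$. This is a chain map, and
\begin{equation}\label{eq:rule}
[D,GW]=[D,G]\,W\qquad\text{for every chain map }W .
\end{equation}

A finite-dimensional complex $\sigma$ with inner products is exact if and only if $[\sigma,\sigma^*]$ is invertible. Hence exactness is an open condition in a family of complexes. A smooth family of exact complexes has the smooth homotopy $h=\sigma^*[\sigma,\sigma^*]^{-1}$, which satisfies $[\sigma,h]=1$.

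\begin{lemma}\label{lem:PID}
A complex of finitely generated free $\C[z]$-modules is exact if and only if its evaluation at every $z_0\in\C$ is exact.
\end{lemma}
\begin{proof}
The last map is onto if and only if all its evaluations are, since its cokernel is finitely generated. In that case it splits. Its kernel is then free and commutes with evaluation, and we conclude by induction on $N$.
\end{proof}

Real bundles are complexified whenever symbols or eigenvalues are discussed.

\subsection{b-pseudodifferential operators}

We refer to \cite{Melrose,Mazzeo} for the calculus. The b-double space $M^2_b$ is the blowup of the corners $Y_i\times Y_i$ in $M^2$. Its boundary faces are the front face $\ff$, the left face $\lf$, and the components $\rf_i$ of the right face. The latter two are the lifts of $\p M\times M$ and of $M\times Y_i$. On a collar write $p=(t,y)$ and $p'=(t',y')$, with $t=\rho$. Away from $\lf$ we use the coordinates
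\[
(t,u,y,y'),\qquad u=t'/t .
\]
Then $\ff=\{t=0\}$ and $\rf_i=\{u=0\}$, and the b-diagonal is $\{u=1,\ y=y'\}$. Kernels are always taken with respect to a b-density in $p'$, equal to $\frac{dt'}{t'}dy'$ on the collars.

Let $\Psi^\mu$ be the classical operators of graded order $\mu$ in the small b-calculus whose kernels vanish near the left and right faces. We use four standard facts. First, $\Psi^\mu\Psi^{\mu'}\subset\Psi^{\mu+\mu'}$. Second, the principal symbol is multiplicative and identifies $\Psi^\mu/\Psi^{\mu-1}$ with the homogeneous symbols on ${}^bT^*M\setminus0$. Third, asymptotic sums exist and can be supported arbitrarily close to the b-diagonal. Fourth, $\Psi^0$ is bounded in every norm $\|\cdot\|_{s,\delta}$.

\begin{definition}\label{def:psi}
Let $\Sigma=(\Sigma_i)$ be finite subsets of $\C$, and let $\rho_{\rf_i}$ define $\rf_i$. The space $\Psi^\mu_\Sigma$ consists of the sums of an element of $\Psi^\mu$ and finitely many operators with kernels
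\begin{equation}\label{eq:rfterm}
\rho_{\rf_i}^{-z}\,(\log\rho_{\rf_i})^l\,K,\qquad z\in\Sigma_i,\quad l\in\{0,1,2,\dots\},
\end{equation}
where $K$ is smooth on $M_b^2$, is supported near $\rf_i$, and vanishes near $\lf$.
\end{definition}

\begin{lemma}\label{lem:mapping}
Elements of $\Psi^0_\Sigma$ are bounded in $\|\cdot\|_{s,\delta}$ if $\delta>\frac12+\Re z$ for all $z\in\bigcup_i\Sigma_i$.
\end{lemma}
\begin{proof}
The span of the kernels \eqref{eq:rfterm} is preserved by composition with b-vector fields on either side. So it suffices to bound them on $\rho^\delta L^2(M)$, which is $\rho^{\delta-1/2}$ times the $L^2$-space of a b-density. After conjugation by $\rho^{\delta-1/2}$ such a kernel is supported in $\{\rho(p')\le C\rho(p)\}$ and is bounded by $C(\rho(p')/\rho(p))^{c}$ with $c>0$. Schur's test applies.
\end{proof}

\subsection{Regular singular systems}

From now on $\p=t\p_t$.

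\begin{lemma}\label{lem:ODE}
Let $a(t)$ be a smooth matrix function on $[0,\eps]$, and let $\Phi$ be an invertible solution of $\p\Phi=a\Phi$ on $(0,\eps]$. Then $\Phi(t)\Phi(tu)^{-1}$ is a finite sum of terms $u^{-z}(\log u)^lK(t,u)$, and $\Phi(t)^{-1}$ is a finite sum of terms $t^{-z}(\log t)^lK(t)$. Here $z$ runs over the eigenvalues of $a(0)$, and the $K$ are smooth on $[0,\eps]\times[0,1]$ and on $[0,\eps]$ respectively.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the semisimple part of $a(0)$. The Poincar\'e--Dulac--Levelt normal form \cite[Section 16]{IY} provides a nilpotent matrix $B$ such that $B(t)=t^\Lambda Bt^{-\Lambda}$ is a polynomial, and a formal power series $Q$ with $Q(0)=1$ and
\[
\p Q=aQ-Q(\Lambda+B(t)).
\]
A Borel sum of $Q$ solves this linear equation up to an error that is flat at $t=0$. The propagator of the equation from $t'$ to $t\ge t'$ is bounded by a power of $t/t'$, so integration from $0$ removes the error by a flat correction. Thus we may take $Q$ smooth. Up to a constant right factor, $\Phi=Q\,t^\Lambda t^B$. In particular $Q$ is invertible, and
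\[
\Phi(t)\Phi(tu)^{-1}=Q(t)\,u^{-B(t)}u^{-\Lambda}\,Q(tu)^{-1}.\qedhere
\]
\end{proof}

\section{Analysis on a collar}\label{sec:collar}

In this section $Y$ is a closed manifold, possibly a point, and $D$ is a complex as in \eqref{eq:complex} on $[0,\eps_2]\times Y$. We identify the bundles $E^k_w$ with pullbacks from $Y$ and write
\[
D=\textstyle\sum_l\p^l\circ D_l(t)
\]
with differential operators $D_l(t)$ on $Y$. For $\eta\in T^*Y$ let $\sigma_p(z,\eta)$ be the symbol at the covector $-iz\,dt/t+\eta$, so that $\p$ has symbol $z$. Let $\lambda^w$ denote the bundle map that multiplies $E_w$ by $\lambda^w$. Then
\begin{equation}\label{eq:homog}
\sigma(\lambda z,\lambda\eta)=\lambda^w\sigma(z,\eta)\lambda^{-w}\qquad(\lambda\in\C\setminus0).
\end{equation}
We assume (E) and (C) on this collar. Together they say that
\begin{equation}\label{eq:EC}
\sigma_p(z,\eta)\text{ is exact for all $p$, all $z\in\C$ and all real $\eta$ with }(z,\eta)\ne0 .
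\end{equation}
Fix a smooth bundle map $h$ with $[\sigma(1,0),h]=1$. We drop the index $i$ from $\HH^k_i$ and $\Sigma^k_i$.

\subsection{The tangential complex}\label{sec:tangential}

Let $\PP=C^\infty(Y;E)[z]$. We identify a $t$-dependent element $\sum_jz^jf_j(t)$ of $\PP$ with the operator $\psi\mapsto\sum_j\p^j(f_j\psi)$, which takes scalar functions of $t$ to sections of $E$. Left composition with $D$ involves no $t$-derivatives of the $f_j$. It is given by the operators $\bD=\bD(t)$ on $\PP$ defined by
\begin{equation}\label{eq:bD}
\bD(t)(z^jf)=\sum_{l}\sum_{r=0}^j(-1)^r\binom jr z^{l+j-r}\,(\p^rD_l)(t)f .
\end{equation}
Right composition with $\p$ is given by
\[
\nabla=z-\p ,
\]
where $\p$ acts on the coefficients $f_j$. Therefore $\bD^2=0$ and $\bD\nabla=\nabla\bD$. The terms with $r\ge1$ vanish at $t=0$, so $\bD(0)=\hat D(z)$.

For an integer $L\ge0$ let $\PP_L$ be spanned by the $z^jf$ with $f$ of height $w$ and $j\le L+w$. This is the space of sections of a vector bundle on $Y$, with fiber denoted $E_y[z]_L$. The component of $D_l$ from height $w$ to height $w'$ has order at most $w'-w-l$. Hence \eqref{eq:bD} shows:
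\begin{itemize}
\item $\PP_L$ is a subcomplex. For $\ell\ge1$ the quotient $\PP_\ell/\PP_{\ell-1}$ is identified with $C^\infty(Y;E)$ by $z^{\ell+w}f\mapsto f$, and its differential is $\sigma(1,0)$.
\item Give $z^jE_w$ the height $w-j$. Then $\bD(t)$ is a differential operator on $Y$ of graded order zero, and its symbol on $\PP_L$ is multiplication by $\sigma(z,\eta)$ on $E_y[z]_L$.
\end{itemize}

We call a family of operators on $\PP$, depending on $t$, \emph{tame} if it maps each $\PP_\ell$ to some $\PP_{\ell'}$ and, for some $\mu=\mu(\ell)$ and all $s$, is a smooth family of bounded maps $H^s(Y)\to H^{s-\mu}(Y)$ there. We use the same word for maps to or from $C^\infty(Y;E)$ or a finite-dimensional space.

\begin{lemma}\label{lem:degree}
For each $L\ge0$ there is a tame family $\bk$ that preserves every $\PP_\ell$, such that $\br=1-[\bD,\bk]$ is a projection of $\PP^k$ onto $\PP^k_L$ for $k\ge0$. In particular, for fixed $t$ the map $H^k(\PP_L)\to H^k(\PP_{L+1})$ is onto for $k\ge0$. The same holds for the complexes $(E_y[z],\sigma_p(z,\eta))$.
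\end{lemma}
\begin{proof}
On $\bigoplus_wz^{\ell+w}E_w\simeq E$ with $\ell>L$ let $\bh$ act as $h$, and let $\bh=0$ on $\PP_L$. Then $\br_1=1-[\bD,\bh]$ is the identity on $\PP_L$ and maps $\PP_\ell$ to $\PP_{\ell-1}$ for $\ell>L$. Set $\bk=\sum_{j\ge0}\bh\br_1^j$. On $\PP_\ell$ with $\ell\ge L$ only the terms $j<\ell-L$ contribute, and $\br=\br_1^{\ell-L}$ by \eqref{eq:rule}. The proof for the symbol complex is identical.
\end{proof}

\begin{lemma}\label{lem:elliptic}
There is $L_0$ such that $(E_y[z]_L,\sigma_p(z,\eta))$ is exact for all $L\ge L_0$, all $p$ and all real $\eta\neq0$.
\end{lemma}
\begin{proof}
Fix $(p,\eta)$. By \eqref{eq:EC} and Lemma \ref{lem:PID}, the complex $E_y[z]$ is exact. So the finite-dimensional spaces $H^k(E_y[z]_L)$ have direct limit zero. The maps between them are onto by Lemma \ref{lem:degree}. Hence they vanish for some $L$, and then for all larger $L$. For this $L$, exactness persists near $(p,\eta)$. Now use compactness of $\{|\eta|=1\}$ and \eqref{eq:homog}.
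\end{proof}

\begin{lemma}\label{lem:hodge}
The spaces $\HH^k$, $k\ge0$, are finite-dimensional. For some $\eps>0$ there are tame families $\bg:\PP^k\to\PP^{k-1}$, $\iota:\HH^k\to\PP^k$ and $\pi:\PP^k\to\HH^k$, defined for $0\le t\le\eps$, with
\[
\pi\iota=1,\qquad 1-\iota\pi=[\bD,\bg].
\]
At $t=0$ the map $\iota$ takes each class to a cycle representing it, and $\pi$ takes each cycle to its class. If the $D_l$ are independent of $t$, then so are $\bg,\iota,\pi$.
\end{lemma}
\begin{proof}
Let $L\ge L_0$. Conjugate $\bD(t)$ on $\PP_L$ by invertible order reducing operators on the summands $z^jE_w$. This gives a smooth family of complexes $\bd(t)$ of pseudodifferential operators of order zero on $Y$. By Lemma \ref{lem:elliptic}, $\Delta(t)=[\bd,\bd^*]$ is elliptic in degrees $k\ge0$. It is also self-adjoint and nonnegative.

Choose a small closed disk around $0$ that contains no other point of the spectrum of $\Delta(0)$, and such that $\Delta(t)-\lambda$ is elliptic for $\lambda$ in the disk. For small $t$ let $\bp_L(t)$ be the spectral projection of $\Delta(t)$ for this disk. It is a chain map of constant finite rank, with image in the smooth sections. The operator
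\[
\bg_L=\bd^*(\Delta+\bp_L)^{-1}(1-\bp_L)
\]
satisfies $[\bd,\bg_L]=1-\bp_L$ by \eqref{eq:rule}. By elliptic regularity, $\Delta+\bp_L$ is invertible on every $H^s(Y)$, and so is $\Delta-\lambda$ for $\lambda$ on the boundary of the disk. Hence $\bp_L$ and $\bg_L$ are smooth in $t$ on every $H^s(Y)$.

At $t=0$ the image of $\bp_L$ is $\ker\bd\cap\ker\bd^*\simeq H^k(\PP_L)$. So these homologies are finite-dimensional. By Lemma \ref{lem:degree} they are isomorphic to their direct limit $\HH^k$ once $L$ is large. Fix such an $L$ and identify $\ker\Delta(0)$ with $\HH$. For small $t$ the map $\iota=\bp_L(t)|_{\HH}$ is an isomorphism onto the image of $\bp_L(t)$. Thus $\bp_L=\iota\pi_L$ with $\pi_L=(\iota^*\iota)^{-1}\iota^*$. Undo the conjugation, and set $\pi=\pi_L\br$ and $\bg=\bk+\bg_L\br$.
\end{proof}

For $t>0$ the homology of $\bD(t)$ may be smaller than $\HH$. The image of $\iota$ is then a subcomplex with nonzero differential. The next step allows for this.

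\subsection{Reduction to ordinary differential equations}\label{sec:rough}

We now work with smooth sections on $0\le t\le\eps$ that vanish near $t=0$. On $\HH^k$-valued functions,
\[
\pi\nabla\iota=a(t)-\p,\qquad a=\pi z\iota-\pi(\p\iota).
\]
The matrix $a(0)$ is multiplication by $z$ on $\HH^k$, so its spectrum is $\Sigma^k$. With $\Phi$ as in Lemma \ref{lem:ODE}, the inverse of $\p-a$ is
\begin{equation}\label{eq:S}
(S\psi)(t)=\int_0^1\Phi(t)\Phi(tr)^{-1}\psi(tr)\,\frac{dr}r .
\end{equation}

\begin{lemma}\label{lem:rough}
There is an operator $G_1$ with $[D,G_1]=1$ that in degree $k$ has the form
\[
G_1=A_0+A_1SA_2 .
\]
Here $S$ acts on $\HH^k$-valued functions, and $A_0,A_1,A_2$ are polynomials in $\p$ with tame coefficients.
\end{lemma}
\begin{proof}
Let $\cst$ be the inclusion of sections as polynomials of degree zero, and define
\[
\ev(z^jf)=\p^jf,\qquad \quo(z^jf)=\textstyle\sum_{l<j}z^{j-1-l}\p^lf .
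\]
The map $\ev$ applies an operator to the constant function $1$, so $\ev\bD=D\ev$. Direct computation gives
\begin{equation}\label{eq:split}
\ev\cst=1,\qquad \ev\nabla=0,\qquad\quo\nabla=1,\qquad \cst\ev+\nabla\quo=1 .
\end{equation}
Put $\beta=\quo\bD\cst$. Then $\bD\cst=\cst D+\nabla\beta$. Applying $\bD$ and using that $\nabla$ is injective gives $\bD\beta+\beta D=0$. With $\bp=\iota\pi$, the map $F=\cst-\nabla\bg\beta$ therefore satisfies
\begin{equation}\label{eq:F}
\bD F-FD=\nabla(1-[\bD,\bg])\beta=\nabla\bp\beta .
\end{equation}

The chain map $\bp\nabla\bp$ is invertible on the image of $\bp$. Hence $T=(\bp\nabla\bp)^{-1}\bp=-\iota S\pi$ is a chain map with $T\nabla\bp=\bp=\bp\nabla T$. Set
\[
J=(1-\nabla T)F .
\]
By \eqref{eq:F} and $(1-\nabla T)\nabla\bp=0$, this is a chain map. Moreover $\bp J=0$ and $\ev J=1$. So $G_1=\ev\bg J$ satisfies
\[
[D,G_1]=\ev[\bD,\bg]J=\ev(1-\bp)J=1 .
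\]
It has the stated form with $A_0=\ev\bg F$, $A_1=\ev\bg\nabla\iota$ and $A_2=\pi F$.
\end{proof}

\subsection{A holomorphic symbol}\label{sec:symbol}

\begin{lemma}\label{lem:symbol}
There is a map $g_p(z,\eta)$ with $[\sigma,g]=1$ that is smooth in $p$ and in $(z,\eta)\ne0$ for $\Re z\ge0$, is holomorphic in $\Re z>0$, and has the homogeneity \eqref{eq:homog} for $\lambda>0$.
\end{lemma}
\begin{proof}
If $Y$ is a point take $g=z^whz^{-w}$. Otherwise, we first construct for $\eta\ne0$ a smooth homotopy $g_1$ that is polynomial in $z$. On $\{|\eta|=1\}$, Lemma \ref{lem:elliptic} gives smooth $\C$-linear homotopies $h_L$ of $E_y[z]_L$ for all $L\ge L_0$. By descending induction on $k$ define
\[
g_1v=h_L(v-g_1\sigma v)\qquad(v\in E^k_y),
\]
with $L$ so large that the argument always lies in $E_y[z]_L$, and extend $\C[z]$-linearly. The argument is a cycle by the inductive hypothesis, so $[\sigma,g_1]=1$ in degree $k$. Extend $g_1$ to all $\eta\ne0$ by homogeneity. Each of its derivatives grows at most like a power of $1/|\eta|$ as $\eta\to0$.

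Next we interpolate between $g_1$ and the homotopy $z^whz^{-w}$ of $\sigma(z,0)$. Let $\chi(\zeta)=\int e^{-x\zeta}\phi(x)\,dx$, where $\phi\in C_c^\infty((0,\infty))$ has integral one. Then $\chi$ is entire, $\chi(0)=1$, and $\chi$ decays rapidly with all derivatives in $\Re\zeta\ge0$. For $0<\kappa\le1$ put
\[
\theta=\big(1-\chi(\kappa z/|\eta|)\big)^m,\qquad
g_2=\theta\,z^whz^{-w}+(1-\theta)g_1 .
\]
The factor $\theta$ cancels the poles at $z=0$, which have order at most $m$. The factor $1-\theta$ vanishes to infinite order at $\eta=0$. So $g_2$ has the required smoothness, holomorphy and homogeneity. For $z\ne0$, \eqref{eq:homog} gives
\[
z^{-w}[\sigma,g_2]z^w=1+\theta\,\big[\sigma(1,\eta/z)-\sigma(1,0),\,h\big].
\]
The last bracket is a polynomial in $\eta/z$ of degree at most $m$ without constant term. Since $|\theta|\le C\min(1,\kappa|z|/|\eta|)^m$, we have $|\theta|\,|\eta/z|^j\le C\kappa$ for $1\le j\le m$. For small $\kappa$ all eigenvalues of $[\sigma,g_2]$ thus lie within $\frac12$ of $1$. By continuity this also holds at $z=0$. Take $g=g_2[\sigma,g_2]^{-1}$ and use \eqref{eq:rule}.
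\end{proof}

\section{Proof of Theorem \ref{thm:main}: existence}\label{sec:construction}

Assume (E) and (C). Exactness is open, so there are $\eps_2>\eps_1>\eps_0$ such that the collars extend to $U_i(\eps_2)$ and \eqref{eq:EC} holds there. Section \ref{sec:collar} applies to each of them. In particular the $\HH^k_i$ are finite-dimensional.

\subsection{A support preserving parametrix}\label{sec:parametrix}

\begin{lemma}\label{lem:parametrix}
There is a support preserving $G_0\in\Psi^0$ with $R=1-[D,G_0]\in\Psi^{-\infty}$.
\end{lemma}
\begin{proof}
Take $g$ from Lemma \ref{lem:symbol} and work in a chart on $Y_i$. The function $g_p(1+i\tau,\eta)$ is a classical symbol in $(\tau,\eta)\in\R^n$, with principal part $g_p(i\tau,\eta)$. Its quantization has the kernel
\[
(2\pi)^{-n}\int u^{-i\tau}e^{i(y-y')\cdot\eta}\,g_p(1+i\tau,\eta)\,d\tau\,d\eta .
\]
Since $g_p(1+z,\eta)$ is holomorphic and polynomially bounded in $\Re z\ge0$, this kernel vanishes for $u>1$ by the Paley--Wiener theorem. Cut it off near the b-diagonal. Outside $\{\rho\le\eps_1\}$, quantize any homogeneous symbol homotopy given by (E). Patch these operators with a partition of unity in the left variable $p$.

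The result is an operator $G'\in\Psi^0$ such that $R'=1-[D,G']\in\Psi^{-1}$. It is support preserving with $\eps_1$ in place of $\eps_0$. So are the sums $G_{(\ell)}=\sum_{j<\ell}G'(R')^j$, and $[D,G_{(\ell)}]=1-(R')^\ell$. Let $G''$ be an asymptotic sum of the series, supported close to the b-diagonal. Then $1-[D,G'']\in\Psi^{-\infty}$.

On $\{t\le\eps_1,\ u>1\}$ the kernel of $G''$ agrees with that of $G''-G_{(\ell)}$. For any $r$ the latter is $C^r$ on $M^2_b$ when $\ell$ is large. So this part of the kernel of $G''$ is smooth up to $u=1$. Extend it to a smooth kernel $K$ on $\{t\le\eps_1\}$ supported near $u=1$. Let $\varphi(t)$ be equal to $1$ for $t\le\eps_0$ and supported in $t<\eps_1$. Subtracting $\varphi K$ from $G''$ on each collar gives $G_0$.
\end{proof}

If the complex is real, replace $G_0$ by its real part and make real choices in Sections \ref{sec:tangential} and \ref{sec:rough} and below. The final homotopy is then real.

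The operator $R$ is also support preserving. There is $c\in(0,1)$ such that for $p\in U_i$ the kernels of $G_0$ and $R$ are supported in $\{p'\in U_i,\ c\le u\le1\}$. In particular both operators act on sections defined only on $U_i(\eps)$, for $\eps\le\eps_0$.

\subsection{Homotopy near the boundary}

Fix $\eps\le\eps_0$ so small that Lemma \ref{lem:hodge} holds for every $Y_i$. On sections over $U_i(\eps)$ that vanish near $Y_i$ define
\[
G_\p=G_0+G_1R .
\]
By \eqref{eq:rule} and Lemma \ref{lem:rough}, $[D,G_\p]=(1-R)+R=1$.

\begin{lemma}\label{lem:kernel}
The kernel of $G_1R$ is smooth on $\{0\le t\le\eps,\ u>0\}$ and vanishes for $u\ge1$. In degree $k$ and for $u<c$, the kernel of $G_\p$ is a finite sum of terms $u^{-z}(\log u)^lK$ with $z\in\Sigma^k_i$ and $K$ smooth in $(t,u,y,y')$. In the same region it equals
\begin{equation}\label{eq:rank}
\textstyle\sum_{j=1}^{\dim\HH_i^k}\mu_j(p)\otimes\nu_j(p'),
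\end{equation}
where $\mu_j$ is smooth for $t>0$, and $\nu_j$ is a finite sum of smooth sections times $(t')^{-z}(\log t')^l$, $z\in\Sigma^k_i$.
\end{lemma}
\begin{proof}
Composing a kernel on the left with $\p$ applies $t\p_t-u\p_u$ to it. A tame family acts in $y$, with $(t,u,y')$ as smooth parameters. Hence $A_0R$ and $A_2R$ have smooth kernels supported in $c\le u\le1$. Let $K_2(t,u,y')$ be the kernel of $A_2R$. By \eqref{eq:S} the kernel of $SA_2R$ is
\[
\int_0^1\Phi(t)\Phi(tr)^{-1}K_2(tr,u/r,y')\,\frac{dr}r .
\]
The integrand is supported in $u\le r\le u/c$. So the integral is smooth for $u>0$, by Lemma \ref{lem:ODE}, and vanishes for $u\ge1$. For $u<c$ the substitution $v=u/r$ turns it into
\[
\int_c^1\Phi(t)\Phi(tu/v)^{-1}K_2(tu/v,v,y')\,\frac{dv}v .
\]
By Lemma \ref{lem:ODE} this has the stated expansion in $u$. Since $tu=t'$, it is also the product of $\Phi(t)$ with a function of $(t',y')$ of the stated form. Both descriptions persist when $A_1$ is applied.
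\end{proof}

\subsection{Homotopy away from the boundary}

Let $Z=\{\rho\ge\eps/4\}$ and let $\Gamma_Z$ be the complex of smooth sections supported in $Z$.

\begin{lemma}\label{lem:interior}
There are maps $G_Z$ and $\Pi_Z=1-[D,G_Z]$ on $\Gamma_Z$ that satisfy \ref{a1} and \ref{a2}, such that $G_Z-G_0$ and $\Pi_Z$ have smooth kernels.
\end{lemma}
\begin{proof}
The operator $R$ is compact on the $L^2$-sections supported in $Z$, and maps them to $\Gamma_Z$. On $U_i\cap Z$ it is a Volterra operator in $t$ with bounded kernel. By Gronwall's inequality, for $\lambda\ne0$ and $\eps'\le\eps_0$,
\begin{equation}\label{eq:volterra}
(\lambda-R)f=0\text{ on }U_i(\eps')\quad\Rightarrow\quad f=0\text{ on }U_i(\eps').
\end{equation}
So for $\lambda\neq0$ outside the spectrum, $(\lambda-R)^{-1}$ is support preserving. It also preserves $\Gamma_Z$ and is a chain map there.

Let $\Pi'$ be the Riesz projection of $R$ at $1$, which is zero if $1$ is not an eigenvalue. Let $W=\phi(R)$, where $\phi(\lambda)=0$ near $1$ and $\phi(\lambda)=(1-\lambda)^{-1}$ near the rest of the spectrum. These are contour integrals of the resolvent. Hence they are support preserving chain maps, and $(1-R)W=1-\Pi'$. Both $\Pi'$ and $W-1-R$ have the form $RBR$ with $B$ bounded, so they have smooth kernels. By \eqref{eq:rule},
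\[
[D,G_0W]=1-\Pi' .
\]

The spaces $V^k=\Pi'\Gamma_Z^k$, $k\ge0$, are finite-dimensional. Their elements are killed by a power of $1-R$, so they vanish on $U$ by \eqref{eq:volterra}. Let $\Gamma'\subset\Gc^{-1}$ be the sections that vanish on $U$. Choose a finite-dimensional $V^{-1}\subset\Gamma'$ with $DV^{-1}=V^0\cap D\Gamma'$. On the finite-dimensional complex $V$ choose $G_V$ such that $\Pi_V=1-[D,G_V]$ is a projection with $D\Pi_V=0$ and $\Pi_VD=0$. Set
\[
G_Z=G_0W+G_V\Pi',\qquad\text{so that}\qquad\Pi_Z=\Pi_V\Pi' .
\]
All claims are now immediate except $\Pi_ZDv=0$ for $v\in\Gamma'$. For such $v$, the section $\Pi'Dv=D(v-G_0WDv)$ lies in $V^0\cap D\Gamma'=DV^{-1}$, which $\Pi_V$ annihilates.
\end{proof}

\subsection{Composition}

\begin{proof}[Proof of Theorem \ref{thm:main}, existence]
Let $\varphi$ be a cutoff equal to $1$ for $\rho\le\eps/2$ and supported in $\rho<\eps$. On $\Gc$ define the chain map
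\begin{equation}\label{eq:P}
P_\p=1-[D,\varphi G_\p]=1-\varphi-(D\varphi-\varphi D)G_\p .
\end{equation}
It is support preserving, takes values in sections supported in $\{\rho\ge\eps/2\}$, and is the identity on sections that vanish on $U$. Set
\[
G=\varphi G_\p+G_ZP_\p,\qquad\text{so that}\qquad\Pi=\Pi_ZP_\p .
\]
Then \ref{a1} and \ref{a2} follow from Lemma \ref{lem:interior} and these properties of $P_\p$. For $\Pi^2=\Pi$ use $P_\p\Pi_Z=\Pi_Z$.

We check \ref{a3} in degree $k$. By Lemma \ref{lem:kernel}, $\varphi G_\p\in\Psi^0_{\Sigma^k}$. The last expression in \eqref{eq:P} involves $G_\p$ in degree $k$ only, which is why $\Sigma^{k+1}$ does not enter. Let $\psi$ be equal to $1$ near $\p M$ and supported in $\rho<c\eps/2$. Then $P_\p(1-\psi)\in\Psi^0$, and its kernel has compact support in the interior of $Z\times M$. Hence $G_ZP_\p(1-\psi)\in\Psi^0$ and $\Pi_ZP_\p(1-\psi)\in\Psi^{-\infty}$. By \eqref{eq:rank}, for $p'\in U_i$ the kernel of $P_\p\psi$ is
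\[
\textstyle\sum_j\tilde\mu_j\otimes\psi\nu_j,\qquad\tilde\mu_j=-(D\varphi-\varphi D)\mu_j\in\Gamma_Z .
\]
Applying $G_Z$ or $\Pi_Z$ to $\tilde\mu_j$ gives elements of $\Gamma_Z$. Thus $G\in\Psi^0_{\Sigma^k}$ and $\Pi\in\Psi^{-\infty}_{\Sigma^k}$. Near $\rf_i$ the kernel of $G$ is $\sum_j(\varphi\mu_j+G_Z\tilde\mu_j)\otimes\nu_j$, which has the stated rank.
\end{proof}

\begin{remark}\label{rem:proviso}
The proviso in \ref{a1} cannot always be dropped. Let $N=0$ and $D(\omega,v)=d\omega+v\mu$, where $\omega$ is a relative $(n-1)$-form on an oriented $M$, $v$ is a function, and $\mu\ne0$ is an $n$-form supported in $\{0<\rho<\eps_0\}$. Then $D\Gc^{-1}=\Gc^0$. But if $f$ vanishes on $U$, a preimage vanishing on $U$ exists only when $\int f=0$. So \ref{a2} forces $\Pi\neq0$.

The proviso can be dropped for small $\eps_0$. Let $H(\eps')$ be the degree zero homology of the sections that vanish on $\{\rho\le\eps'\}$. By \ref{a1} and \ref{a2} these spaces are finite-dimensional, and $H(\eps')\to H(\eps'')$ is onto for $\eps''\le\eps'\le\eps_0$. After shrinking $\eps_0$ all these maps are bijective. Apply Theorem \ref{thm:main} with this $\eps_0$. For $v\in\Gc^{-1}$, the section $\Pi Dv=D(v-GDv)$ then has a primitive that vanishes on $U$. Hence $\Pi Dv=\Pi^2Dv=0$.
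\end{remark}

\section{Sharpness and necessity}

Both converse statements reduce to the same lemma on a cylinder. In this section all bundles are complexified.

\subsection{The dilation invariant model}

Let $X=(0,\infty)\times Y$, with Sobolev spaces $H^r(X)$ defined in the coordinates $(\log t,y)$. Call an operator on $X$ \emph{causal} if it preserves vanishing on $\{t<t_0\}$ for every $t_0>0$.

\begin{lemma}\label{lem:model}
Let $D$ be a complex on $X$ that satisfies \eqref{eq:EC}, with coefficients $D_l$ independent of $t$. Let $k\ge0$ and $\alpha,r\in\R$. Suppose that
\[
A:C_c^\infty(X;E^k)\to t^\alpha H^{r}(X;E^{k-1})
\]
is linear and causal, and that $DAD=D$ on $C_c^\infty(X;E^{k-1})$. Then $\Re z_0<\alpha$ for all $z_0\in\Sigma^k$.
\end{lemma}
\begin{proof}
We use the $t$-independent maps of Lemma \ref{lem:hodge}. They extend to distributions, and $\pi\bD=0$. Let $e\in\HH^k$ be an eigenvector for $z_0$ and let $P=\iota e$. Then $\bD P=0$, and $(z-z_0)P=\bD Q$ for some $Q\in\PP^{k-1}$.

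Choose a smooth $\psi(t)$ that vanishes for $t\le1$ and equals $t^{z_0}$ for $t\ge2$. Then $\phi=(\p-z_0)\psi$ has compact support. So has
\[
f=\ev(\phi P)=D\,\ev(\psi Q).
\]
On each set $\{t<t_0\}$ the section $f$ agrees with $D$ of a compactly supported section. By causality, $v=Af$ therefore satisfies $Dv=f$ on all of $X$, and $v=0$ for $t<1$.

Since $\ev(\phi P-\bD\cst v)=f-Dv=0$, the identities \eqref{eq:split} give
\[
\phi P-\bD\cst v=\nabla x,\qquad x=\quo(\phi P-\bD\cst v).
\]
Applying $\bD$ shows that $\bD x=0$. Thus $x=\iota\pi x+\bD\bg x$, and so $\pi zx=a\pi x$. Applying $\pi$ now gives
\[
(a-\p)\pi x=\phi e=-(a-\p)(\psi e).
\]
Both $\pi x$ and $\psi e$ vanish for $t<1$, hence $\pi x=-\psi e$.

By its definition, $\pi x\in t^\alpha H^{r'}(\R_{\log t})$ for some $r'$. The pairings of $t^{-\alpha}\psi$ with translates in $\log t$ of any test function must therefore tend to zero at $+\infty$. This forces $\Re z_0<\alpha$.
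\end{proof}

Below, $\lambda\to\infty$ through the integers, and weak limits are taken along a fixed free ultrafilter.

\subsection{Proof of Theorem \ref{thm:weights}}\label{sec:sharp}

The estimate follows from \ref{a3} and Lemma \ref{lem:mapping}. For the converse fix $i$, and put $Y=Y_i$ and $\alpha=\delta-\frac12$. On sections supported in $U_i$, the norm $\|\cdot\|_{s,\delta}$ is equivalent to that of $\bigoplus_wt^\alpha H^{s-w}(X)$. The dilation $(\tau_\lambda f)(t,y)=f(\lambda t,y)$ multiplies the latter norm by $\lambda^\alpha$, for every $s$.

Let $\varphi$ be supported in $U_i$ and equal to $1$ near $Y_i$. For $f\in C_c^\infty(X;E^k)$ and large $\lambda$, the section $A_\lambda f=\tau_\lambda^{-1}\varphi A\tau_\lambda f$ is defined. It satisfies the assumed estimate on $X$, with a constant independent of $\lambda$. Let $A_\infty f$ be its weak limit. Then $A_\infty$ is linear and causal.

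The coefficients of $D^{(\lambda)}=\tau_\lambda^{-1}D\tau_\lambda$ converge, with all derivatives and locally uniformly on $X$, to those of $D^{(\infty)}=\hat D(\p)$. For test sections $v,v'$ and large $\lambda$ we have
\[
\langle (D^{(\lambda)})^{\top}v',A_\lambda D^{(\lambda)}v\rangle=\langle v',D^{(\lambda)}v\rangle ,
\]
where $\top$ denotes the transpose. In the limit, $D^{(\infty)}A_\infty D^{(\infty)}=D^{(\infty)}$. By Lemma \ref{lem:model}, $\Re z<\delta-\frac12$ for all $z\in\Sigma_i^k$. \qed

\subsection{Proof of Theorem \ref{thm:main}: necessity}\label{sec:necessity}

Conjugation by $\rho^{\delta-1/2}$ does not change $\sigma$, so we may assume $\delta=\frac12$. Near a point $p$ use coordinates $\mathbf x\in\R^n$, with $\mathbf x=(x,y)=(\log t,y)$ if $p\in U$. In these coordinates the norm is that of $\bigoplus_wH^{s-w}(\R^n)$, and the coefficients of $D$ have bounded derivatives. The maps $D$, $G$ and hence $\Pi$ are bounded in this norm.

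For $B\in C_c^\infty(\R^n)$, $r\in\R$ and unit vectors $\xi,\eta$, Plancherel's theorem gives
\begin{align}
\lambda^{\frac n4-r}\big\|B(\lambda^{1/2}\mathbf x)e^{i\lambda\xi\cdot\mathbf x}\big\|_{H^r}&\to\|B\|_{L^2},\label{eq:packet1}\\
\lambda^{\frac{n+1}4-r}\big\|B(\lambda x,\lambda^{1/2}y)e^{i\lambda\eta\cdot y}\big\|_{H^r}&\to\|B\|_{L^2_yH^r_x}.\label{eq:packet2}
\end{align}
Moreover the left sides are bounded by a Schwartz seminorm of $B$, uniformly in $\lambda$. Below, $b$ denotes a real test function on $\R^n$ or $\R^{n-1}$ with $\int b^2=1$.

\step
\emph{Condition} (E). This is the usual wave packet argument. Suppose $\sigma_p(\xi)$ is not exact in degree $k\ge0$, with $|\xi|=1$. Then there are $v\in E^k_p$ and $v'\in(E^k_p)^*$ with $\sigma v=0$, $v'\sigma=0$ and $v'(v)=1$. Choose interior points $\mathbf x_\lambda$ converging to $p$ in $M$, put $b_\lambda=\lambda^{n/4}b(\lambda^{1/2}(\mathbf x-\mathbf x_\lambda))$, and set
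\[
f_\lambda=b_\lambda e^{i\lambda\xi\cdot\mathbf x}\lambda^{w-s}v,\qquad
f'_\lambda=b_\lambda e^{-i\lambda\xi\cdot\mathbf x}\lambda^{s-w}v' .
\]
By \eqref{eq:packet1}, $f_\lambda$ is bounded and $Df_\lambda\to0$. Likewise $f'_\lambda$ is bounded and $D^\top f'_\lambda\to0$ in the dual norm. The sections $\Pi f_\lambda$ are bounded in a finite-dimensional subspace of $\Gc^k$, and $f'_\lambda\to0$ as a distribution. Hence
\[
1=\langle f'_\lambda,f_\lambda\rangle
=\langle D^\top f'_\lambda,Gf_\lambda\rangle+\langle f'_\lambda,GDf_\lambda\rangle+\langle f'_\lambda,\Pi f_\lambda\rangle\to0,
\]
a contradiction.

\step
\emph{Condition} (C). Let $p=(t_0,0)\in U_i$. By (E) and \eqref{eq:homog}, $\sigma_p(z,0)$ is exact for $z\ne0$. It remains to treat $|\eta|=1$. The ordinary differential operator $D_\eta=\sigma_p(\p_x,\eta)$ is a complex on $\R$. With $t=e^x$ it is a complex as in Lemma \ref{lem:model}, with $Y$ a point. Its principal symbol is $\sigma_p(z,0)$, so \eqref{eq:EC} holds, and its indicial family is $\sigma_p(z,\eta)$.

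Choose $x_\lambda\le\log\eps_0-\lambda^{-1/2}$ with $e^{x_\lambda}\to t_0$. For $F\in C_c^\infty(\R;E_p)$ let
\[
I_\lambda F=\lambda^{\frac{n+1}4}\,b(\lambda^{1/2}y)\,e^{i\lambda\eta\cdot y}\,\lambda^{w-s}F(\lambda(x-x_\lambda)).
\]
For $F'\in C_c^\infty(\R;E_p^*)$ define $I'_\lambda F'$ in the same way, with $-\eta$ and $\lambda^{s-w}$. For large $\lambda$ these are supported in $U_i$, and $\langle I'_\lambda F',I_\lambda F\rangle=\langle F',F\rangle$. By \eqref{eq:packet2} they are bounded, and
\begin{equation}\label{eq:intertwine}
DI_\lambda F-I_\lambda D_\eta F\to0,\qquad D^\top I'_\lambda F'-I'_\lambda D_\eta^\top F'\to0
\end{equation}
in the norm and the dual norm respectively. Again by \eqref{eq:packet2}, the formula
\[
\langle F',AF\rangle=\lim\,\langle I'_\lambda F',GI_\lambda F\rangle
\]
defines a linear map $A$ with values in $\bigoplus_wH^{s-w}(\R)$. It is causal because $G$ is support preserving. By \ref{a2} we have $DGD=D-\Pi D=D$ on $U$. With \eqref{eq:intertwine} this gives $D_\eta AD_\eta=D_\eta$.

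By Lemmas \ref{lem:hodge} and \ref{lem:model}, the homology of $(E_p[z],\sigma_p(z,\eta))$ in degrees $k\ge0$ is finite-dimensional, and every eigenvalue $z_0$ of $z$ on it has $\Re z_0<0$. By \eqref{eq:homog} with $\lambda=-1$, the number $-z_0$ is then an eigenvalue for $-\eta$, so also $\Re z_0>0$. Hence this homology vanishes. By Lemma \ref{lem:PID}, $\sigma_p(z,\eta)$ is exact for every $z\in\C$. \qed

\section{The de Rham complex and complexes on $\R^n$}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor:dR}]
Relative forms are $\rho$ times the smooth sections of $\wedge\,{}^bT^*M$. The symbol of $d$ is $i\xi\wedge$, which is exact for every complex $\xi\ne0$. So (E) and (C) hold. If separate defining functions $\rho_i$ are given, as in \cite{N1}, take $\rho=\rho_i$ on $U_i$ and $\rho>\eps_0$ elsewhere.

On a collar write relative forms as $t(\omega_0+\frac{dt}t\wedge\omega_1)$. In this trivialization
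\[
D=d_Y+\tfrac{dt}t\wedge(\p+1),\qquad\hat D(z)=d_Y+(z+1)\tfrac{dt}t\wedge .
\]
Multiplication by $z+1$ is injective on $\Omega(Y_i)[z]$, with cokernel $\Omega(Y_i)$. So $(\omega_0,\omega_1)\mapsto\omega_1|_{z=-1}$ induces an isomorphism
\begin{equation}\label{eq:dRind}
\HH^k_i\simeq H^{k-1}(Y_i),\qquad\text{on which }z=-1 .
\end{equation}
Thus $\delta_k=-\frac12$ if $H^{k-1}(\p M)\neq0$, and $\delta_k=-\infty$ otherwise. The claims on rank and weights follow from Theorems \ref{thm:main} and \ref{thm:weights}.

The coefficients of $D$ are independent of $t$. Hence $a(t)=-1$ and $\Phi(t)=t^{-1}$, and no logarithms occur in Lemma \ref{lem:kernel}. The kernels of $G$ and $\Pi$ are therefore $\rho_{\rf_i}$ times a smooth section near $\rf_i$. Since $u\,\frac{dt'}{t'}=du$ for fixed $t$, this is the index $0$ at the right face in the convention of \cite{N1}. The kernel of $\Pi$ vanishes near $\ff$ by \ref{a2}. So $G$ and $\Pi$ lie in the stated spaces, and in particular they act on $\Omega(M,\p M)$. There \ref{a2} holds by the support of the kernels, and \ref{a1} holds by density of $\Gc$ for the norms $\|\cdot\|_{s,0}$.
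\end{proof}

From now on $M$ is the radial compactification of $\R^n$, $n\ge2$. We take $\rho=1/|x|$ on $U=\{|x|\ge R_0\}$. The measure $\langle x\rangle^{-n-1}dx$ is smooth and positive on $M$, and the $\langle x\rangle\p_{x^j}$ are a frame of b-vector fields.

\begin{proof}[Proof of Corollary \ref{cor:Rn}]
A frame for the relative $k$-forms is $\langle x\rangle^{-k-1}dx^I$. So the weight $\delta$ corresponds to $\gamma=\delta+k+1-\frac{n+1}2$. Apply Corollary \ref{cor:dR} and Theorem \ref{thm:weights}, and note that $H^{k-1}(S^{n-1})\ne0$ exactly for $k=1,n$.
\end{proof}

More generally, let $D_0$ be a constant coefficient complex on $\R^n$ whose component from height $w$ to height $w'$ is homogeneous of order $w'-w$. Consider the norms
\begin{equation}\label{eq:Rnnorm}
\textstyle\sum_w\|\langle x\rangle^{\gamma+w}f_w\|_{H_b^{s-w}(\R^n)} .
\end{equation}

\begin{corollary}\label{cor:const}
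The complex $D_0$ has a homotopy that satisfies \ref{a1} and \ref{a2} and is bounded in one of the norms \eqref{eq:Rnnorm} if and only if its symbol is exact at every $\xi\in\C^n\setminus0$.

Suppose this holds, that $E^{-1}=0$, and that the complex of $\C[\xi]$-modules $(E[\xi],\sigma(\xi))$ has homology only in degree $N$. Then the homotopy can be chosen bounded for all $s,\gamma\in\R$ in every degree $k\notin\{N,\,N-n+1\}$.
\end{corollary}
\begin{proof}
The complex $D=\rho^{-w}D_0\rho^w$ is b-differential on $M$. In the frame $\rho^{-1}\p_{x^j}$ it has the same symbol as $D_0$. The norms \eqref{eq:Rnnorm} correspond to $\|\cdot\|_{s,\delta}$ with $\delta=\gamma+\frac{n+1}2$. As $p$ varies over $U$, the covector $d\rho/\rho$ takes every direction. So (E) and (C) together mean exactness on $\C^n\setminus0$, and the first claim follows from Theorems \ref{thm:main} and \ref{thm:weights}.

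For the second claim let $\mathcal B=\bigoplus_{w\in\mathbb Z}|x|^{-z-w}C^\infty(S^{n-1})[z]$. This is a graded $\C[\xi]$-module, with $\xi_j$ acting as $-i\p_{x^j}$. The indicial complex is a direct summand of $E[\xi]\otimes_{\C[\xi]}\mathcal B$. By assumption $E[\xi]$ is a free resolution of a module $Q$. So $\HH^k$ is a summand of $\Tor_{N-k}(Q,\mathcal B)$.

The module $Q$ is finitely generated and supported at $\xi=0$. It therefore has a finite filtration with quotients $\C$. By the Koszul resolution, $\Tor_j(\C,\mathcal B)$ is the homology in degree $n-j$ of the de Rham complex with coefficients in $\mathcal B$. That complex is a sum of copies of the indicial de Rham complex with $z$ shifted. By \eqref{eq:dRind}, $\Tor_j(\C,\mathcal B)=0$ unless $j\in\{0,n-1\}$. The same then holds for $Q$. So $\HH^k=0$ for the stated $k$, and Theorem \ref{thm:weights} applies.
\end{proof}

\begin{remark}
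The appendix of \cite{N1} treats the complex on $\R^3$ that ends with the divergence on symmetric traceless matrices. It is shown there to be homotopy equivalent, through constant coefficient differential operators, to a complex filtered by copies of the de Rham complex. So Corollary \ref{cor:const} applies with $N=n=3$. In degree $2$, where $G$ inverts a third order operator, it allows every weight. The range in \cite[Theorem 3]{N1} is $\delta>\frac52$, in the notation used there.
\end{remark}

\appendix
\section{Right inverse of the linearized constraint operator}\label{ap:constraints}

Let $M$ be the radial compactification of a manifold of dimension $n\ge3$ with finitely many Euclidean ends, with $\rho=1/|x|$ on the collars. Let $g$ be a Riemannian metric and $K$ a symmetric two-tensor whose Cartesian components on the ends satisfy
\[
g_{ab}-\delta_{ab}\in\rho\,C^\infty(M),\qquad K_{ab}\in\rho^2C^\infty(M).
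\]
No smallness is assumed. Let $L(\dot g,\dot K)$ be the linearization at $(g,K)$ of the constraint map
\[
(g,K)\mapsto\big(\mathrm{Scal}_g-|K|^2+(\tr K)^2,\ \dv K-d\tr K\big).
\]
For flat $\R^3$, right inverses with support control are constructed in \cite{MOT,N1}. In this appendix $H^s_b$ is defined with the volume measure of $g$ and with Cartesian components on the ends.

\begin{corollary}
There is a support preserving b-pseudodifferential operator $G$ with $LG=1-\Pi$, where $\Pi$ is a finite rank projection as in \ref{a1} and \ref{a2}. For all $s\in\R$ and $\gamma>\frac n2+1$, the pair $(\dot g,\dot K)=Gf$ satisfies
\[
\|\rho^{2-\gamma}\dot g\|_{H_b^{s+2}}+\|\rho^{1-\gamma}\dot K\|_{H_b^{s+1}}\le C\|\rho^{-\gamma}f\|_{H^s_b}.
\]
No operator with \ref{a1} and \ref{a2} satisfies this estimate for any $\gamma\le\frac n2+1$.
\end{corollary}
\begin{proof}
Give $\dot g$, $\dot K$ and $f$ the heights $0$, $1$ and $2$. Then $D=\rho^{-w}L\rho^w$ is a complex \eqref{eq:complex} with $N=0$. The maps $\dot g\mapsto\tilde g=\dot g-(\tr\dot g)g$ and $\dot K\mapsto\tilde K=\dot K-(\tr\dot K)g$ are bijective. In terms of them the symbol is
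\[
(\tilde g,\tilde K)\mapsto\big(-\tilde g(\xi,\xi),\ i\tilde K(\xi,\cdot\,)\big).
\]
This is onto for every complex $\xi\ne0$, so (E) and (C) hold.

By the decay of $g-\delta$ and $K$, the indicial family at each end is that of the flat operator $L_0$. Since $\HH^0/(z-z_0)\HH^0$ is the cokernel of $\hat D(z_0)$, we have $z_0\in\Sigma^0$ if and only if $\hat D(z_0)$ is not onto. This operator on $S^{n-1}$ has surjective symbol and hence closed range. Its values correspond to sections homogeneous of degree $-z_0-2$ in $x$. So it fails to be onto exactly when $L_0^\top$ annihilates a nonzero section on $\R^n\setminus0$ that is homogeneous of degree $z_0+2-n$.

The kernel of $L_0^\top$ consists of the pairs of an affine function and a Euclidean Killing field. Hence $\Sigma^0=\{n-2,\,n-1\}$ and $\delta_0=n-\frac12$. The weight $\delta$ corresponds to $\gamma=\delta+2-\frac{n+1}2$. The claims follow from Theorems \ref{thm:main} and \ref{thm:weights} after undoing the conjugation by $\rho^w$.
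\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Bog} M.~E. Bogovskii, \emph{Solution of the first boundary value problem for the equation of continuity of an incompressible medium}, Dokl. Akad. Nauk SSSR 248 (1979), 1037--1040.

\bibitem{CH} A. \v{C}ap and K. Hu, \emph{Bounded Poincar\'e operators for twisted and BGG complexes}, J. Math. Pures Appl. 179 (2023), 253--276.

\bibitem{CM} M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010), 297--320.

\bibitem{Delay} E. Delay, \emph{Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications}, arXiv:1003.0535.

\bibitem{Hintz} P. Hintz, \emph{Underdetermined-elliptic PDE on asymptotically Euclidean manifolds, and generalizations}, preprint.

\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on Analytic Differential Equations}, Graduate Studies in Mathematics 86, AMS, 2008.

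\bibitem{IMOT} P. Isett, Y. Mao, S.-J. Oh and Z. Tao, \emph{Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory}, arXiv:2509.04617.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Micro-hyperbolic systems}, Acta Math. 142 (1979), 1--55.

\bibitem{KM} T. Krainer and G.~A. Mendoza, \emph{Elliptic complexes of first-order cone operators: ideal boundary conditions}, arXiv:1611.06526.

\bibitem{MOT} Y. Mao, S.-J. Oh and Z. Tao, \emph{Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties}, arXiv:2308.13031.

\bibitem{Mazzeo} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations 16 (1991), 1615--1664.

\bibitem{Melrose} R.~B. Melrose, \emph{The Atiyah--Patodi--Singer Index Theorem}, A K Peters, 1993.

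\bibitem{N1} A. N\"utzi, \emph{A support preserving homotopy for the de Rham complex with boundary decay estimates}, arXiv:2404.18005.

\bibitem{N2} A. N\"utzi, \emph{Solutions of the constraints with controlled decay to Kerr, including Schwartz decay}, arXiv:2603.23484.

\bibitem{Piriou} A. Piriou, \emph{Une classe d'op\'erateurs pseudo-diff\'erentiels du type de Volterra}, Ann. Inst. Fourier 20 (1970), 77--94.

\bibitem{SS} P. Schapira and J.-P. Schneiders, \emph{Index theorem for elliptic pairs}, Ast\'erisque 224 (1994).

\end{thebibliography}

\end{document}
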